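\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\begin{center}
{\Large\bf Three Neutrino Mixing Angles from Up-Quark Masses\\
and the Observed CKM Matrix\\[.1in]
-- A one-parameter Yukawaon model --}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A neutrino mass matrix built from the charged lepton masses, the
up-quark masses and the observed CKM matrix, including its phase, is
derived in a Yukawaon model. After a discrete choice of vacuum, it
contains an overall scale and one real parameter. When these are fixed by
the two mass splittings, it gives $\sin^2\theta_{12}=0.307$,
$\sin^2\theta_{13}=0.0225$ and $\sin^2\theta_{23}=0.500$, all within
$1\sigma$ of the December 2026 global fit. It also predicts
$\delta_{CP}\simeq311^\circ$, which is at present disfavored at between
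$2\sigma$ and $3\sigma$, and a normal spectrum with $m_1\simeq6.2$ meV.
\end{abstract}

\section{Can the up-quark masses give the reactor angle?}

The standard model does not relate lepton mixing to any quark observable.
Such relations can arise if the Yukawa couplings are vacuum expectation
values (VEVs) of gauge singlet fields, $Y_f^{eff}=y_f\langle
Y_f\rangle/\Lambda$, because supersymmetric (SUSY) vacuum conditions can
then connect different sectors. The fields $Y_f$ are called Yukawaons.
In this framework Koide \cite{K08,KO3} found that
$$
M_\nu\propto M_e\,(M_e\Phi_u+\Phi_uM_e)^{-1}M_e,\qquad
\Phi_u\propto V^T(\delta_\ell)\,
{\rm diag}(\sqrt{m_u},\sqrt{m_c},\sqrt{m_t})\,V(\delta_\ell),
\eqno(1.1)
$$
gives nearly tribimaximal mixing. Here $V(\delta_\ell)$ is the
Cabibbo-Kobayashi-Maskawa (CKM) matrix with its phase replaced by
$\delta_\ell$.

This result has two defects. First, the form of $\Phi_u$ is postulated,
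and it needs $\delta_\ell\simeq\pi$ instead of the measured phase.
Second, it gives $|U_{e3}|\lesssim0.01$, whereas we now know that
$|U_{e3}|\simeq0.15$. The term $M_e^2$ which Ref.~\cite{K08} adds inside
the bracket to adjust the mass splittings does not cure this. It shifts
$M_\nu^{-1}$ by a multiple of the unit matrix, and so leaves the
eigenvectors of a real $M_\nu$ unchanged.

Later Yukawaon models do have a large $\theta_{13}$ \cite{KN12}. The
closest to the present work is that of Koide and Nishiura \cite{KN15},
which also describes the quark sector and has one parameter in the
neutrino sector. Its published value $\sin^2\theta_{13}=0.0258$ lies
above the present $3\sigma$ range $0.0207$--$0.0240$ \cite{NuFit}. Their
subsequent model \cite{KN19} has three parameters and predicts
$\sin^2\theta_{23}=0.672$, above the $3\sigma$ range $0.441$--$0.581$.
(We never count the overall mass scale as a parameter.)

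In this paper we obtain the mass matrix
$$
M_\nu=k_\nu\,D_e\left(D_e\Phi+\Phi^TD_e+\xi D_e^3\right)^{-1}D_e ,
\eqno(1.2)
$$
$$
D_e={\rm diag}\left(\frac{m_e}{m_\tau},-\frac{m_\mu}{m_\tau},1\right),
\qquad
\Phi=V^T{\rm diag}\left(\sqrt{\frac{m_u}{m_t}},
\sqrt{\frac{m_c}{m_t}},-1\right)V^* ,
\eqno(1.3)
$$
where $\xi$ is real and $V$ is the {\it observed} CKM matrix, with its
columns rephased so that $\Phi_{12}$ and $\Phi_{23}$ are real. The value
of $\xi$ which gives the observed $R=\Delta m^2_{21}/\Delta m^2_{31}$
also gives all three observed mixing angles.

In Sec.~2 we derive the form of $\Phi$ from SUSY vacuum conditions and
evaluate it. In Sec.~3 we derive Eq.~(1.2) from a renormalizable
superpotential and diagonalize it. Sec.~4 discusses the tests and the
limitations of the model.

\section{Up-quark mass matrix}

We take a flavor symmetry U(3)$\times$U(1)$_X$ and an $R$ symmetry. The
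matter fields have $R$ charge 1, and their U(3) indices and U(1)$_X$
charges are
$$
\begin{array}{c|cccccc}
 & \ell_i,\ F_i & e^c_i,\ \nu^c_i & N^i & q^i & u^c_i & d^c_i\\ \hline
Q_X & \frac12(x-x_e) & -\frac12(x+x_e) & \frac12(x_e-x) & 0 & -2x & -x_d
\end{array}
\eqno(2.1)
$$
Here $F$ and $N$ are a pair of gauge singlet messengers of the
Froggatt-Nielsen type \cite{FN}. The Higgs doublets are neutral under all
three symmetries. The flavons have $R$ charge 0:
$$
\begin{array}{c|ccccccc}
 & Y_e^{(ij)} & \bar Y_{e(ij)} & (\Phi_u)_i^{\ j} & (Y_u)_i^{\ j} &
 (Y_d)_i^{\ j},\ \sigma & E^{(ij)} & \Omega^{[ij]}\\ \hline
Q_X & x_e & x-x_e & x & 2x & x_d & x_E & x_E+x
\end{array}
\eqno(2.2)
$$
Round and square brackets denote symmetric and antisymmetric indices, and
$x$, $x_e$, $x_d$, $x_E$ are generic. Finally, there are four driving
fields \cite{AF} with $R$ charge 2. One is a nonet $A_u$ with $Q_X=-2x$.
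The others, $A_d$, $A_\Omega$ and $B_\Omega$, have two antisymmetric
lower indices and $Q_X=-(x_e+x_d)$, $-(x_E+x)$ and $-(x_E+x+x_d)$.

We make three assumptions.\footnote{Assumption (ii) and the reality
conditions in (iii) are the U(3) counterparts of those made for O(3) in
Refs.~\cite{K08,KO3}. Nonet Yukawaons and a field $E$ with a unit VEV
are used in Ref.~\cite{KN15}.}
\begin{itemize}
\item[(i)] All coupling constants are real.
\item[(ii)] A nonet always appears as a whole, so that its trace has no
separate coupling.
\item[(iii)] The VEVs obey $E\propto{\bf 1}$, $\bar Y_e=Y_e=Y_e^*$,
$\Phi_u=\Phi_u^\dagger$ and $Y_d=Y_d^\dagger$.
\end{itemize}
From here on a flavon and its VEV are written with the same symbol. The
charged fermion masses come from
$$
W_Y=\frac{y_u}{\Lambda}(qY_uu^c)H_u
+\frac1\Lambda\,q(y_dY_d+y'_d\sigma)d^cH_d
+\frac{y_e}{\Lambda}(\ell Y_ee^c)H_d .
\eqno(2.3)
$$
Elsewhere we keep only renormalizable terms. With $[X]\equiv{\rm Tr}X$,
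the most general such terms containing a driving field are
$$
W_A=\mu_u[Y_uA_u]+\lambda_u[\Phi_u\Phi_uA_u]+\lambda_d[Y_eY_dA_d]
$$
$$
+\,\mu_\Omega[\Omega A_\Omega]+\lambda_\Omega[E\Phi_uA_\Omega]
+\lambda_B[\Omega Y_dB_\Omega]+\lambda'_B\sigma[\Omega B_\Omega].
\eqno(2.4)
$$

We consider vacua in which the matter and driving fields vanish. The only
nontrivial $F$-terms are then those of the driving fields. We use the
O(3) which preserves $E$ to bring the real symmetric matrix $Y_e$ to the
form $Y_e\propto{\rm diag}(\epsilon_1,\epsilon_2,\epsilon_3)$, with
$|\epsilon_1|=m_e/m_\tau$, $|\epsilon_2|=m_\mu/m_\tau$ and
$\epsilon_3=1$.

Since $A_d$ is antisymmetric, $\partial W/\partial A_d=0$ says that
$Y_eY_d$ is symmetric:
$$
\epsilon_i(Y_d)_{ij}=\epsilon_j(Y_d)_{ji}=\epsilon_j(Y_d)_{ij}^* .
\eqno(2.5)
$$
Taking absolute values, and using $|\epsilon_i|\neq|\epsilon_j|$, we find
$(Y_d)_{ij}=0$ for $i\neq j$. Thus $Y_d={\rm diag}(d_1,d_2,d_3)$ in the
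charged lepton basis. The $d_i$ are distinct because the down-quark
masses are, and we take them in the order $(d,s,b)$. In this basis the
up-quark mass eigenstates are $Vu$, where $V$ is the CKM matrix.

The condition $\partial W/\partial A_u=0$ gives
$Y_u=-(\lambda_u/\mu_u)\Phi_u^2$. Hence $Y_u$ is Hermitian, and
Eq.~(2.3) implies $Y_u\propto V^T{\rm diag}(m_u,m_c,m_t)V^*$. The matrix
$\Phi_u$ commutes with this nondegenerate matrix, so that
$$
\Phi_u\propto V^T{\rm diag}(\pm\sqrt{m_u},\pm\sqrt{m_c},\pm\sqrt{m_t})
\,V^* .
\eqno(2.6)
$$
Unlike Eq.~(1.1), this contains the physical CKM phase.

The row phases of $V$ cancel in Eq.~(2.6). The two relative column phases
do not, and they are fixed by the remaining conditions. From
$\partial W/\partial A_\Omega=0$ we get
$\Omega\propto\Phi_u-\Phi_u^T=2i\,{\rm Im}\,\Phi_u$. Then
$\partial W/\partial B_\Omega=0$ reads
$$
\left\{\lambda_B(d_i+d_j)+2\lambda'_B\sigma\right\}
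{\rm Im}(\Phi_u)_{ij}=0\qquad(i<j).
\eqno(2.7)
$$
The three sums $d_i+d_j$ are distinct, so the curly bracket vanishes for
at most one pair. On the other hand, $\Phi_u$ is not real, since CP is
violated in the quark sector. Therefore exactly one of the three
off-diagonal elements is complex, and no continuous phase is left.
Conversely, for any $V$ one can make two of these elements real by column
rephasing and then solve Eq.~(2.7) for $\sigma$. All three branches thus
exist for the observed masses and CKM matrix.

We choose the branch with complex $(\Phi_u)_{13}$ and the signs shown in
Eq.~(1.3). With $r_u=\sqrt{m_u/m_t}$ and $r_c=\sqrt{m_c/m_t}$, the
unitarity of $V$ gives
$$
\Phi_{ij}=r_u\delta_{ij}+(r_c-r_u)V_{ci}V_{cj}^*-(1+r_u)V_{ti}V_{tj}^* .
\eqno(2.8)
$$
By changing the signs of basis vectors we can set
$$
\Phi_{12}>0,\qquad \Phi_{23}>0,\qquad \Phi_{31}=|\Phi_{31}|e^{i\psi},
\qquad \psi=\arg(\Phi_{12}\Phi_{23}\Phi_{31}).
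\eqno(2.9)
$$
The quantities $\Phi_{ii}$, $|\Phi_{ij}|$ and $\psi$ are rephasing
invariant, so they can be calculated in the standard phase convention.

For the inputs at $M_Z$ we use \cite{AHS}
$$
m_u:m_c:m_t=7.04(15)\times10^{-6}:3.56(6)\times10^{-3}:0.967(4),
$$
$$
s^q_{12}=0.2251(8),\quad s^q_{23}=0.04193(41),\quad
s^q_{13}=0.00370(8),\quad \delta_q=1.139(23),
\eqno(2.10)
$$
together with $m_e/m_\tau=2.7945\times10^{-4}$ and
$m_\mu/m_\tau=0.05887$. The VEV relations hold at the scale $\Lambda$,
which we take to be $2\times10^{16}$ GeV. We take $\tan\beta=10$ and a
SUSY scale of 10 TeV, and neglect threshold corrections. At one loop,
keeping only the top coupling $h_t$ among the Yukawa couplings, the only
changes are \cite{RG}
$$
\frac{m_{u,c}}{m_t}\to e^{-\frac32I_1-3I_2}\,\frac{m_{u,c}}{m_t},\qquad
s^q_{13,23}\to e^{\frac32I_1-I_2}\,s^q_{13,23}.
\eqno(2.11)
$$
Here $I_1=0.0225$ and $I_2=0.076$ are the integrals of $h_t^2/16\pi^2$
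over $t=\ln\mu$ below and above the SUSY scale.\footnote{The equations
$16\pi^2\dot h_t=h_t(\gamma h_t^2-\sum c_ig_i^2)$ and
$16\pi^2\dot g_i=b_ig_i^3$ give
$I=-(2\gamma)^{-1}\ln\{1-\gamma h_t^2(0)G/8\pi^2\}$, where
$G=\int dt\prod_i\{g_i^2(0)/g_i^2(t)\}^{c_i/b_i}$. We start from
$g_i(M_Z)=(0.4612,0.6510,1.2123)$. Below 10 TeV, $\gamma=\frac92$,
$c_i=(\frac{17}{20},\frac94,8)$, $b_i=(\frac{41}{10},-\frac{19}6,-7)$,
$h_t^2(0)=0.935$ and $G=3.44$. Above it, $\gamma=6$,
$c_i=(\frac{13}{15},3,\frac{16}3)$, $b_i=(\frac{33}5,1,-3)$,
$h_t^2(0)=0.628$ and $G=12.56$.}
At $\Lambda$ we therefore have
$$
r_u=0.00237,\qquad r_c=0.0532,\qquad s^q_{23}=0.0402,\qquad
s^q_{13}=0.00355,
\eqno(2.12)
$$
and the two rows of $V$ which enter Eq.~(2.8) are
$$
\begin{array}{l}
V_{ci}=(-0.224976-0.000126i,\ \ 0.973535-0.000029i,\ \ 0.040200),\\[1mm]
V_{ti}=(0.007603-0.003139i,\ \ -0.039502-0.000725i,\ \ 0.999185).
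\end{array}
\eqno(2.13)
$$
(We keep surplus digits so that each step can be checked.) The result is
$$
\Phi_{11}=0.004875,\qquad \Phi_{22}=0.048980,\qquad \Phi_{33}=-0.99829,
$$
$$
\Phi_{12}=0.010835,\qquad \Phi_{23}=0.041559,\qquad
|\Phi_{31}|=0.0086645,\qquad \psi=22.995^\circ .
\eqno(2.14)
$$
Since $\Phi_{31}$ is dominated by $V_{tb}V_{td}^*$, the phase $\psi$ is
close to the angle $\phi_1$ of the unitarity triangle.

\section{Neutrino mass matrix}

Let us list the renormalizable terms for the neutral leptons. The
bilinears $NF$, $F\nu^c$, $N\nu^c$ and $NN$ have $Q_X=0$, $-x_e$, $-x$
and $x_e-x$, so they couple only to a mass, $Y_e$, $\Phi_u$ and
$\bar Y_e$, respectively. No flavon in (2.2) has the charge needed for
$\nu^c\nu^c$ or $FF$. The most general form is therefore
$$
W_\nu=y_\nu(N\ell)H_u+\mu_N(NF)+\lambda_1(FY_e\nu^c)
+\lambda_2(N\Phi_u\nu^c)+\frac12\lambda_3(N\bar Y_eN).
\eqno(3.1)
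$$
The field $F$ appears linearly, and $\partial W/\partial F=0$ imposes
$N=-(\lambda_1/\mu_N)Y_e\nu^c$. Substituting this, we obtain
$$
W_\nu=-\frac{y_\nu\lambda_1}{\mu_N}(\ell Y_e\nu^c)H_u
-\frac{\lambda_1\lambda_2}{2\mu_N}\,\nu^c\left(Y_e\Phi_u+\Phi_u^TY_e
-\frac{\lambda_1\lambda_3}{\lambda_2\mu_N}Y_e\bar Y_eY_e\right)\nu^c .
\eqno(3.2)
$$
Eliminating $\nu^c$ gives Eq.~(1.2), with $\xi$ real by (i) and (iii). No
expansion in the flavon VEVs has been made. A single messenger pair thus
produces the Dirac matrix and the Majorana matrix of Ref.~\cite{K08}, and
it requires the additional term to be cubic in $Y_e$.

Below $\Lambda$, the flavor structure of $M_\nu$ changes only through the
wave function renormalization of $\ell$. For $\tan\beta=10$ and
$y_\nu\lesssim0.1$ this is an effect of order $10^{-3}$, which we neglect.

It is easiest to work with the inverse matrix,
$M_\nu^{-1}\propto\Phi D_e^{-1}+D_e^{-1}\Phi^T+\xi D_e$. We normalize its
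$(1,2)$ element to one:
$$
M_\nu^{-1}\propto K=\begin{pmatrix}\kappa&1&p\\1&a&b\\p&b&z\end{pmatrix},
\eqno(3.3)
$$
where, with $n=(1+\epsilon_1/\epsilon_2)\Phi_{12}$,
$$
\kappa=\frac{2\Phi_{11}+\xi\epsilon_1^2}{n},\qquad
p=\frac{\Phi_{31}+\epsilon_1\Phi_{31}^*}{n},\qquad
b=\frac{\epsilon_1}{n}\left(1+\frac1{\epsilon_2}\right)\Phi_{23},
$$
$$
a=\frac{\epsilon_1}{n}\left(\frac{2\Phi_{22}}{\epsilon_2}
+\xi\epsilon_2\right),\qquad
z=\frac{\epsilon_1}{n}\,(2\Phi_{33}+\xi).
\eqno(3.4)
$$
The mass matrix is proportional to the matrix of cofactors,
$$
M_\nu\propto C=\begin{pmatrix}
az-b^2&pb-z&b-ap\\ pb-z&\kappa z-p^2&p-\kappa b\\
b-ap&p-\kappa b&\kappa a-1\end{pmatrix}.
\eqno(3.5)
$$

The mixing matrix is defined by $U^TM_\nu U={\rm diag}(m_1,m_2,m_3)$.
Hence $H\equiv C^\dagger C=U\,{\rm diag}(\omega_1,\omega_2,\omega_3)
\,U^\dagger$, with $\omega_i\propto m_i^2$. The projectors on the
eigenvectors of $H$ give
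$$
|U_{\alpha i}|^2=\frac{(H_{\alpha\alpha}-\omega_j)
(H_{\alpha\alpha}-\omega_k)+\sum_{\beta\neq\alpha}|H_{\alpha\beta}|^2}
{(\omega_i-\omega_j)(\omega_i-\omega_k)},
\eqno(3.6)
$$
where $\{i,j,k\}=\{1,2,3\}$. The Jarlskog invariant \cite{J} is
$$
J\equiv s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta_{CP}
=\frac{{\rm Im}(H_{12}H_{23}H_{31})}
{(\omega_2-\omega_1)(\omega_3-\omega_1)(\omega_3-\omega_2)} .
\eqno(3.7)
$$

These formulas show why the cubic term works. For $\xi=0$, the elements
$a$, $b$ and $z$ are all small. Then $(0,-p,1)$ is almost a null vector
of $K$, so the heaviest neutrino has almost no $\nu_e$ component, and $R$
is also too small. The cubic term changes $z$ seventeen times more than
$a$, and it raises $\theta_{13}$ and $R$ together. In the limit $a=b=0$,
Eq.~(3.5) gives $C_{11}=C_{13}=0$ and
$$
{\rm Im}(H_{12}H_{23}H_{31})=\kappa z^3\,{\rm Im}\,p^2
\simeq\kappa z^3|p|^2\sin2\psi ,
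\eqno(3.8)
$$
so leptonic CP violation is governed by $\sin2\phi_1$. (This pattern of
zeros is the known texture $A_2$ \cite{FGM}. It has four free parameters
besides the scale, of which three are fixed here by quark data.) In what
follows we keep $a$ and $b$.

Eq.~(2.14) gives $n=0.0107836$, $a=-0.04312-0.001526\,\xi$ and
$z=-0.05174+0.025914\,\xi$. We take
$$
\xi=-13.63,
\eqno(3.9)
$$
for which
$$
\kappa=0.9040,\quad p=0.7399+0.3138i,\quad a=-0.0223,\quad b=-0.0172,
\quad z=-0.4050 .
\eqno(3.10)
$$
Then the elements of $C$ and $H$ are
$$
\begin{array}{ll}
C_{11}=0.00874,& C_{12}=0.39227-0.00540i,\\
C_{22}=-0.81510-0.46436i,\quad& C_{23}=0.75545+0.31380i,\\
C_{33}=-1.02016,& C_{13}=-0.00070+0.00700i,\\[2mm]
H_{11}=0.154034,& H_{12}=-0.312143-0.192109i,\\
H_{22}=1.703103,& H_{23}=-1.532475+0.417889i,\\
H_{33}=1.709948,& H_{31}=0.295357-0.134373i .
\end{array}
\eqno(3.11)
$$
The characteristic equation
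$\omega^3-3.567084\,\omega^2+0.675200\,\omega-0.0249552=0$ has the roots
$$
(\omega_1,\omega_2,\omega_3)=(0.049963,\ 0.148262,\ 3.368859).
\eqno(3.12)
$$
Thus the ordering is normal and $R=0.02962$. The observed splittings
$\Delta m^2_{21}=7.451\times10^{-5}$ eV$^2$ and
$\Delta m^2_{31}=2.514\times10^{-3}$ eV$^2$ \cite{NuFit} give
$R=0.02964\pm0.00033$, which is the reason for the choice (3.9).

No continuous parameter now remains in the mixing matrix. From Eqs.~(3.6)
and (3.7),
$$
|U_{e3}|^2=0.02248,\quad |U_{e2}|^2=0.2999,\quad |U_{\mu3}|^2=0.4891,\quad
|U_{\mu2}|^2=0.3041,\quad J=-0.02535 .
\eqno(3.13)
$$
The first three numbers determine the angles, and $J$ gives
$\sin\delta_{CP}=-0.750$. The relation
$|U_{\mu2}|^2=|c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta_{CP}}|^2$
independently gives $\cos\delta_{CP}=0.661$, which fixes the quadrant and
checks the arithmetic. We arrive at
$$
\sin^2\theta_{12}=0.307,\quad \sin^2\theta_{13}=0.0225,\quad
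\sin^2\theta_{23}=0.500,\quad \delta_{CP}=311^\circ .
\eqno(3.14)
$$
Normalizing to $\Delta m^2_{31}$ gives $m_i=27.52\sqrt{\omega_i}$ meV,
so that
$$
(m_1,m_2,m_3)=(6.2,\ 10.6,\ 50.5)\ {\rm meV},\qquad
|(M_\nu)_{ee}|=0.24\ {\rm meV}.
\eqno(3.15)
$$

Table 1 compares these results with the data and with the earlier models.
It also shows the vacuum with $\epsilon_2>0$. There the observed $R$ is
obtained for $\xi=-10.96$, that is,
$(\kappa,p,a,b,z)=(0.8955,\,0.7329+0.3108i,\,0.0262,\,0.0192,\,-0.3325)$.
The mixing pattern is similar, but the data prefer $\epsilon_2<0$.

\begin{table}[t]
\begin{center}
\parbox{14cm}{Table 1. Neutrino observables. $N_p$ is the number of
continuous neutrino-sector parameters, and an asterisk marks a fitted
angle. For earlier models the published results are converted to the
present variables without refitting. The data are those of NuFit 7.0
\cite{NuFit} (normal ordering, ATM-IC23).}

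\vspace{2mm}
{\small
\begin{tabular}{@{}lcccccc@{}}\hline
 & $N_p$ & $\sin^2\theta_{12}$ & $\sin^2\theta_{13}$ &
 $\sin^2\theta_{23}$ & $\delta_{CP}$ [deg] & $\sum m_i$ [eV]\\ \hline
Ref.~\cite{K08}, $\delta_\ell=\pi$ & 1 & 0.356 & $9\times10^{-7}$ &
 0.47 or 0.53 & 0 or 180 & --\\
Ref.~\cite{KN15} & 1 & 0.291 & 0.0258 & 0.47 or 0.53 & 292 & 0.14\\
Ref.~\cite{KN19} & 3 & $0.314^*$ & $0.0224^*$ & 0.672 & $\pm119$ &
 0.17\\ \hline
Eq.~(1.2) & 1 & 0.307 & 0.0225 & 0.500 & 311 & 0.067\\
same, $\epsilon_2>0$ & 1 & 0.319 & 0.0190 & 0.487 & 318 & 0.066\\ \hline
\rule{0pt}{4mm}Observed & & $0.3039^{+0.0054}_{-0.0055}$ &
 $0.02240^{+0.00052}_{-0.00057}$ & $0.480^{+0.076}_{-0.015}$ &
 $207^{+24}_{-38}$ & \\[1mm]
$3\sigma$ range & & 0.288--0.321 & 0.0207--0.0240 & 0.441--0.581 &
 117--406 & \\ \hline
\end{tabular}}
\end{center}
\end{table}

The quark data act mainly through $|p|$, $\kappa$ and $\psi$. Repeating
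the steps (3.10)--(3.14) with one of these changed, and with $\xi$
readjusted to keep $R$ fixed, gives the shifts
$$
\begin{array}{l|c|cccc}
 & z & \Delta\sin^2\theta_{12} & \Delta\sin^2\theta_{13} &
 \Delta\sin^2\theta_{23} & \Delta\delta_{CP}\\ \hline
|p|\to1.02\,|p| & -0.423 & +0.0004 & +0.0017 & +0.014 & -0.6^\circ\\
\kappa\to1.01\,\kappa & -0.402 & -0.0014 & -0.0003 & 0.000 & +0.2^\circ\\
\psi\to\psi+1^\circ & -0.401 & +0.0012 & -0.0004 & -0.003 & -2.0^\circ
\end{array}
\eqno(3.16)
$$
The errors in Eq.~(2.10) amount to about 2\% in $|p|$, 0.7\% in $\kappa$
and $0.6^\circ$ in $\psi$. The four results in Eq.~(3.14) are therefore
uncertain by about $0.0013$, $0.0017$, $0.014$ and $1.4^\circ$,
respectively. In particular, $\sin^2\theta_{13}$ is predicted to about
8\%, and the much closer agreement of the central values is accidental.

Of the three quantities, only $|p|$ depends appreciably on the running
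and on SUSY threshold corrections, because it scales as
$|V_{td}|\sqrt{m_t/m_c}$. The running (2.11) raises it by about 9\%. By
the first row of (3.16), $\theta_{12}$ and $\delta_{CP}$ are insensitive
to this. If the measured $\theta_{13}$ is used to fix $|p|$, the same row
gives the sharper prediction $\sin^2\theta_{23}=0.500\pm0.005$.

\section{Concluding remarks}

We have shown that the up-quark masses and the observed CKM matrix can
account for all three lepton mixing angles through Eq.~(1.2), whose only
continuous parameter is fixed by $R$. The postulate in Eq.~(1.1) is
replaced by the vacuum conditions (2.5)--(2.7), and the separate phase
$\delta_\ell$ is no longer needed. We know of no earlier Yukawaon model
which predicts three angles compatible with the present data. Outside
this approach, the Littlest Seesaw \cite{King} with a fixed phase has the
same number of parameters. It implies
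$\sin^2\theta_{12}=1-2/(3\cos^2\theta_{13})=0.318$, which is now
$2.6\sigma$ too high, although its phase $\delta_{CP}\simeq270^\circ$ is
closer to the present best fit than ours. (A different way of obtaining
$\delta_{CP}$ from the CKM phase is given in Ref.~\cite{TY}.)

The model has limitations. The charged fermion masses and the CKM matrix
are inputs, and they correspond to flat directions of $W_A$. Conditions
(i)--(iii) are assumed. There are also discrete choices, which we made
with the data in view: one of the three branches of Eq.~(2.7), the
relative signs of the eigenvalues of $\Phi_u$ and of $Y_e$, and the
solution (3.9) of the condition on $R$. Exchanging the upper and lower
indices of the quark fields would replace $\Phi$ by $\Phi^*$, which
reverses the sign of $\delta_{CP}$ and leaves the angles unchanged.

Two of the predictions are already under some pressure. The phase
$\delta_{CP}=311^\circ$ is inside the $3\sigma$ ranges of
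Refs.~\cite{NuFit,Bari}, but outside the $2\sigma$ range
$166^\circ$--$296^\circ$ of Ref.~\cite{Bari}. The sum
$\sum m_i=0.067$ eV is less than half of that in
Refs.~\cite{KN15,KN19}, but it is still slightly above the 95\% limit of
0.064 eV obtained in the $\Lambda$CDM cosmology. That limit relaxes to
0.16 eV if the dark energy evolves \cite{DESI}.

The model can be excluded by experiments now running or under
construction. JUNO will test $\sin^2\theta_{12}=0.307$, and
Hyper-Kamiokande and DUNE will test $\theta_{23}\simeq45^\circ$ and
$\cos\delta_{CP}\simeq0.66$. Any observation of neutrinoless double beta
decay through light neutrino exchange at the planned sensitivities would
contradict Eq.~(3.15).

\end{document}
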